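\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Uniqueness of the Wasserstein diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wasserstein diffusion of von Renesse and Sturm is a reversible process of probability measures on the unit interval. Andres and von Renesse approximated it by interacting Bessel processes, under the hypothesis that Markov uniqueness holds. We prove this hypothesis for every parameter $\beta>0$. We also prove that the associated martingale problem has exactly one solution whose time reversal is again a solution; neither the Markov property nor the marginal law has to be prescribed. The particle approximation thus becomes unconditional, and it extends to particles of unequal mass. The main step is the equality of the weak and strong Sobolev spaces over the entropic measure. We condition on finitely many quantiles, mollify using the Muckenhoupt property of the Dirichlet density, and return to the space of measures by averaging over shifts of the grid.
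\end{abstract}

\section{Introduction and preliminaries}

The Wasserstein diffusion is a continuous Markov process in the space $\Pcal$ of probability measures on $[0,1]$ whose intrinsic metric is the quadratic Wasserstein distance. It was constructed by von Renesse and Sturm~\cite{vRS}, together with its reversible law, the \emph{entropic measure} $Q$, which depends on a parameter $\beta>0$. It satisfies a logarithmic Sobolev inequality~\cite{DS}, and it has served as a model for other diffusions of measures, such as the one in~\cite{Dello}. Formally it solves
\[
\partial_t\mu=\beta\Delta\mu+\Gamma(\mu)+\dv\big(\sqrt{2\mu}\,\xi\big),
\]
where $\xi$ is space-time white noise and $\Gamma$ is a singular nonlinear drift. Without $\Gamma$ this is the Dean--Kawasaki equation, which has either no solutions or only finite systems of independent particles as solutions~\cite{KLvR}.

The equation is made precise through its generator. A \emph{gap} of $\mu$ is a connected component of $(0,1)\setminus\supp\mu$. For smooth $\varphi$ with $\varphi(0)=\varphi(1)=0$, put
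\begin{equation}\label{eq:V}
V_\varphi(\mu)=\sum_{\text{gaps }(a,b)}\left(\frac{\varphi'(a)+\varphi'(b)}2-\frac{\varphi(b)-\varphi(a)}{b-a}\right)+\beta\mu(\varphi')-\frac{\varphi'(0)+\varphi'(1)}2,
\end{equation}
where $\mu(\alpha)=\int\alpha\,d\mu$. Let $\Dcal$ be the algebra of cylinder functions
\begin{equation}\label{eq:cyl}
v(\mu)=f(\mu(\alpha_1),\ldots,\mu(\alpha_k)),\qquad f,\alpha_i\text{ smooth},\quad \alpha_i'(0)=\alpha_i'(1)=0 .
\end{equation}
Up to the choice of time unit, the generator found in~\cite{vRS} acts on $\Dcal$ by
\begin{equation}\label{eq:L}
\Lcal v=\sum_{i,j}\partial_i\partial_jf\;\mu(\alpha_i'\alpha_j')+\sum_i\partial_if\;V_{\alpha_i'}(\mu).
\end{equation}

The construction in~\cite{vRS} uses the Friedrichs extension of $(\Lcal,\Dcal)$ in $L^2(Q)$, and it leaves open whether~\eqref{eq:L} determines the process. This matters as soon as one wants to identify a scaling limit. Andres and von Renesse~\cite{AvR1} introduced a system of Bessel processes with nearest neighbor interaction, and proved that its empirical measure converges to the Wasserstein diffusion \emph{provided} that Markov uniqueness holds. They later proved uniqueness for the finite systems~\cite{AvR2}. Sturm~\cite{Sturm} avoided the hypothesis by using a different, monotone approximation. Fornasier, Savar\'e and Sodini~\cite{FSS} showed that cylinder functions are dense in the metric Sobolev space over any finite measure on Wasserstein space. That space is obtained by relaxation from Lipschitz functions, whereas Markov uniqueness concerns an a priori larger space defined by integration by parts. To our knowledge the hypothesis of~\cite{AvR1} has not been verified for any $\beta$.

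This paper proves that $(\Lcal,\Dcal)$ is Markov unique for all $\beta>0$ (Corollary~\ref{C:MU}). It also proves that $Q$ is the only probability measure for which $\Lcal$ is symmetric (Theorem~\ref{T:sym}). Together, the two arguments give uniqueness in law: \emph{if a continuous process and its time reversal both solve the martingale problem for $\Lcal$, then it is the stationary Wasserstein diffusion} (Theorem~\ref{T:law}). Limits of reversible particle systems are reversible, so the convergence theorem of~\cite{AvR1} follows with no hypothesis, and for general particle masses (Theorem~\ref{T:part}). We do not prove essential self-adjointness, nor uniqueness for the martingale problem started from an arbitrary fixed measure.

Our strategy is the one Larsson~\cite{Larsson} used for matrix-valued Bessel processes. There one integrates by parts along vector fields tangent to the boundary, proves that the weak and strong Sobolev spaces coincide by means of the Muckenhoupt property of a Bessel-type weight, and concludes by Eberle's criterion~\cite{Eberle}. Here the weights are the densities of finitely many quantiles of $\mu$. For fine grids these are products of powers with exponents in $(-1,0]$, the $A_1$ range of~\cite{Larsson}; their Muckenhoupt property was already exploited in~\cite{AvR2}. Conditioning on finitely many coordinates is also a classical device in uniqueness proofs, see for instance~\cite{RZ}.

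Three things obstruct this strategy in infinite dimensions. The Muckenhoupt constants blow up as the grid is refined. The vector fields that move a single quantile have kinks, where the sum in~\eqref{eq:V} is singular. Finally, the formal gradient of a quantile is a Dirac mass, so smooth functions of quantiles cannot serve as approximants. We deal with the kinks by a positivity argument that applies to any symmetrizing measure. The Dirac masses disappear when one averages over shifts of the grid. Conditioning does not increase the energy, and averaging increases it by an arbitrarily small amount, so the Muckenhoupt property is only needed for one grid at a time and its constant plays no role.

We use the following conventions.

\begin{itemize}
\item $\Pcal$ carries the weak topology and is compact. For $\mu\in\Pcal$ we write $F(x)=\mu([0,x])$, and $g(t)=\inf\{x:F(x)>t\}$, $0\le t<1$, is the quantile function.

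\item A \emph{partition} $\pi$ consists of points $0=t_0<t_1<\dots<t_n<t_{n+1}=1$, $n\ge1$. We set $\ell_j=t_j-t_{j-1}$ and $Y^\pi=(g(t_1),\ldots,g(t_n))$. The mesh is $\max_j\ell_j$. For $y$ in the simplex $\Sigma_n=\{0<y_1<\dots<y_n<1\}$ we put $y_0=0$ and $y_{n+1}=1$.

\item Under $Q$, the function $g$ has the law of $t\mapsto\gamma_{\beta t}/\gamma_\beta$, where $\gamma$ is a gamma subordinator. Thus $Y^\pi$ has the density
\begin{equation}\label{eq:q}
q_\pi(y)=c_\pi\prod_{j=1}^{n+1}(y_j-y_{j-1})^{\beta\ell_j-1},\qquad y\in\Sigma_n,
\end{equation}
and these densities determine $Q$. Almost surely $g$ is continuous at any given $t$, and the gaps have total length one.

\item The inner product of $L^2(Q)$ is $\langle\cdot,\cdot\rangle$. For a function $\zeta$ on $\Pcal\times[0,1]$ we write $\|\zeta\|$ for its norm in $L^2(\widehat Q)$, where $\widehat Q(d\mu,dx)=\mu(dx)Q(d\mu)$.
\end{itemize}

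Section~\ref{S:def} recalls the construction of the process. Section~\ref{S:uni} derives the uniqueness results from Theorems~\ref{T:sym}, \ref{T:down} and~\ref{T:up}, and Section~\ref{S:part} treats the particle systems. Those three theorems are proved in Sections~\ref{S:sym} and~\ref{S:muck}. Appendix~\ref{A:ibp} contains the integration by parts formulas, and Appendix~\ref{A:C1} a lemma on smooth functionals of $g$.

\section{Definition and existence}\label{S:def}

Let $\Phi=\{\varphi\in C^\infty[0,1]:\varphi(0)=\varphi(1)=0\}$. For $v$ as in~\eqref{eq:cyl} and $\varphi\in\Phi$, define
\[
\nabla v(\mu,x)=\sum_i\partial_if\;\alpha_i'(x),\qquad D_\varphi v(\mu)=\int\nabla v(\mu,x)\varphi(x)\,\mu(dx).
\]
Let $\Theta$ be the space of finite sums $\zeta(\mu,x)=\sum_kw_k(\mu)\varphi_k(x)$ with $w_k\in\Dcal$ and $\varphi_k\in\Phi$, and set
\[
\dv\zeta=\sum_k\big(D_{\varphi_k}w_k+w_kV_{\varphi_k}\big).
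\]
Then $\Theta$ is spanned by the fields $w\nabla v$ with $v,w\in\Dcal$, and $\Lcal=\dv\nabla$. At every point of $\Pcal$,
\begin{equation}\label{eq:rules}
\dv(w\nabla v)=w\Lcal v+\mu(\nabla v\nabla w),\qquad \Lcal(vw)=v\Lcal w+w\Lcal v+2\mu(\nabla v\nabla w).
\end{equation}

It is convenient to rewrite~\eqref{eq:V}. Let $R_\mu(x)=(x-a)/(b-a)$ if $x$ lies in the gap $(a,b)$, and $R_\mu(x)=1/2$ if $x$ lies in no gap. The summand in~\eqref{eq:V} equals $\int_a^b\varphi''(R_\mu-\frac12)dx$, so
\begin{equation}\label{eq:VR}
V_\varphi(\mu)=\int_0^1\varphi''R_\mu\,dx+\beta\mu(\varphi')-\varphi'(1),\qquad 0\le R_\mu\le1 .
\end{equation}
In particular $V_\varphi$ is a Borel function bounded by $(\beta+2)\|\varphi\|_{C^2}$.

\begin{definition}
A finite Borel measure $\nu$ on $\Pcal$ is \emph{symmetrizing} if $\int\dv\zeta\,d\nu=0$ for all $\zeta\in\Theta$.
\end{definition}

By~\eqref{eq:rules}, this is equivalent to $\int w\Lcal v\,d\nu=\int v\Lcal w\,d\nu$ for all $v,w\in\Dcal$. The following result is from~\cite{vRS}; a short proof is included in Appendix~\ref{A:ibp}.

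\begin{theorem}[Integration by parts formula]\label{T:ibp}
The measure $Q$ is symmetrizing. Consequently,
\begin{equation}\label{eq:ibp}
\int\zeta\,\nabla v\,d\widehat Q=-\langle v,\dv\zeta\rangle,\qquad v\in\Dcal,\ \zeta\in\Theta .
\end{equation}
\end{theorem}

Since $\nabla\Dcal\subset\Theta$, it follows that the form $\Ecal(v,w)=\int\nabla v\nabla w\,d\widehat Q=-\langle\Lcal v,w\rangle$ on $\Dcal$ is closable. The domain of its closure is the \emph{strong Sobolev space} $H$. We write $\Ecal(u)=\Ecal(u,u)$ for $u\in H$ and $\Ecal(u)=\infty$ otherwise, so that $\Ecal$ is lower semicontinuous on $L^2(Q)$. The algebra $\Dcal$ is dense in $C(\Pcal)$, and $(\Ecal,H)$ is a regular, strongly local, conservative Dirichlet form. It is the form of~\cite{vRS}, since by Lemma~\ref{L:C1} the boundary condition in~\eqref{eq:cyl} does not affect the closure. Its generator $\Lcal_F$ extends $\Lcal$, and we put $P_t=e^{t\Lcal_F}$. The associated diffusion \cite[Theorems~7.2.1 and~7.2.2]{FOT} is the \emph{Wasserstein diffusion}.

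\begin{definition}
A continuous $\Pcal$-valued process $(\mu_t)$ \emph{solves the martingale problem} if, for every $v\in\Dcal$,
\[
M^v_t=v(\mu_t)-v(\mu_0)-\int_0^t\Lcal v(\mu_s)\,ds
\]
is a martingale in the filtration generated by the process.
\end{definition}

The Wasserstein diffusion with initial law $Q$ is stationary and reversible, and it solves the martingale problem.

\section{Uniqueness}\label{S:uni}

For $u\in L^2(Q)$, let $[u]\in[0,\infty]$ be the least constant such that
\[
|\langle u,\dv\zeta\rangle|\le[u]\,\|\zeta\|\qquad\text{for all }\zeta\in\Theta .
\]
The \emph{weak Sobolev space} is $W=\{u:[u]<\infty\}$. For $u\in H$, formula~\eqref{eq:ibp} remains valid and $\nabla u$ lies in the closure of $\Theta$. Hence
\begin{equation}\label{eq:HW}
H\subset W,\qquad [u]^2=\Ecal(u)\quad\text{and}\quad \Ecal(u,v)=-\langle u,\Lcal v\rangle\qquad(u\in H,\ v\in\Dcal).
\end{equation}
Given a partition $\pi$, let $u_\pi(Y^\pi)$ be the conditional expectation of $u$ given $Y^\pi$ under $Q$. For $f\in L^2(\Sigma_n,q_\pi)$ set
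\[
\Ecal_\pi(f)=\sum_{i=1}^n\frac2{\ell_i+\ell_{i+1}}\int_{\Sigma_n}|\partial_if|^2q_\pi\,dy .
\]
The derivatives are distributions on the open simplex, and $\Ecal_\pi(f)=\infty$ unless they lie in $L^2(\Sigma_n,q_\pi)$.

\begin{theorem}\label{T:HW}
For every $\beta>0$ and every $u\in L^2(Q)$,
\[
\Ecal(u)=[u]^2=\sup_\pi\Ecal_\pi(u_\pi).
\]
In particular $H=W$.
\end{theorem}

\begin{proof}
Theorem~\ref{T:down}, \eqref{eq:HW} and Theorem~\ref{T:up} give, in this order, the three inequalities
\[
\sup_\pi\Ecal_\pi(u_\pi)\le[u]^2\le\Ecal(u)\le\sup_\pi\Ecal_\pi(u_\pi).\qedhere
\]
\end{proof}

The passage from $H=W$ to Markov uniqueness is Eberle's criterion \cite[Chapter~3]{Eberle}. We give the argument, which is short in our setting.

\begin{corollary}[Markov uniqueness]\label{C:MU}
The only symmetric sub-Markovian strongly continuous contraction semigroup on $L^2(Q)$ whose generator extends $(\Lcal,\Dcal)$ is $(P_t)$.
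\end{corollary}

\begin{proof}
Let $(S_t)$ be such a semigroup, with generator $A$. Since $\Lcal1=0$ we have $S_t1=1$. There is therefore a symmetric probability measure $\sigma_t(d\mu,d\mu')$ on $\Pcal^2$, with marginals $Q$, such that $\int u(\mu)v(\mu')\,d\sigma_t=\langle u,S_tv\rangle$. Write $\delta u=u(\mu')-u(\mu)$. For $u\in L^2(Q)$ and $v,w\in\Dcal$,
\begin{equation}\label{eq:cdc}
\frac1{2t}\int w(\mu)\,\delta u\,\delta v\,d\sigma_t=\frac1{2t}\big\langle u,\;vS_tw-S_t(vw)-wS_tv+vw\big\rangle\longrightarrow-\langle u,\dv(w\nabla v)\rangle
\end{equation}
as $t\downarrow0$, by~\eqref{eq:rules}. Let $\zeta=\sum_kw_k\nabla v_k$. Expanding the square and using~\eqref{eq:cdc} and~\eqref{eq:ibp}, we get
\[
\frac1{2t}\int\Big(\sum_kw_k(\mu)\,\delta v_k\Big)^2d\sigma_t\longrightarrow\|\zeta\|^2 .
\]
If $u\in D(A)$, then also $\frac1{2t}\int(\delta u)^2d\sigma_t\to-\langle Au,u\rangle$. Thus~\eqref{eq:cdc} and the Cauchy--Schwarz inequality yield $[u]^2\le-\langle Au,u\rangle$, and $u\in H$ by Theorem~\ref{T:HW}. Moreover, $\Ecal(u,v)=-\langle u,\Lcal v\rangle=-\langle Au,v\rangle$ for $v\in\Dcal$, and the outer equality extends to $v\in H$. So $\Lcal_F$ extends $A$. Both are self-adjoint, hence equal.
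\end{proof}

The next theorem assumes neither a semigroup nor a reference measure.

\begin{theorem}[Uniqueness in law]\label{T:law}
Let $T>0$. Suppose that $(\mu_t)_{0\le t\le T}$ and $(\mu_{T-t})_{0\le t\le T}$ both solve the martingale problem. Then $(\mu_t)$ has the law of the Wasserstein diffusion with initial distribution $Q$.
\end{theorem}

We first prove a criterion that also covers nonstationary solutions. Its hypothesis is modeled on the energy estimates used for singular stochastic PDEs, see~\cite{GP}.

\begin{lemma}\label{L:energy}
Let $(\mu_t)_{0\le t\le T}$ solve the martingale problem. Suppose there is a constant $C$ such that the law of each $\mu_t$ is dominated by $CQ$, and
\begin{equation}\label{eq:energy}
\E\left|\int_s^t\dv\zeta(\mu_r)\,dr\right|\le C\|\zeta\|,\qquad\zeta\in\Theta,\quad 0\le s<t\le T .
\end{equation}
Then $(\mu_t)$ is a Markov process with transition semigroup $(P_t)$.
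\end{lemma}

\begin{proof}
Fix $s$, and let $Z$ be a function of $(\mu_r)_{r\le s}$ with $|Z|\le1$. For $t\ge s$ define $u_t$ by $\langle u_t,v\rangle=\E[Zv(\mu_t)]$. Then $|u_t|\le C$, and $t\mapsto u_t$ is weakly continuous in $L^2(Q)$. By~\eqref{eq:energy} the function $U=\int_s^tu_r\,dr$ satisfies $[U]\le C$, so it lies in $H$ by Theorem~\ref{T:HW}. The martingale property gives
\[
\langle u_t-u_s,v\rangle=\langle U,\Lcal v\rangle=-\Ecal(U,v),\qquad v\in\Dcal .
\]
The outer equality extends to all $v\in H$. For $v\in D(\Lcal_F)$ it reads $\langle u_t-u_s,v\rangle=\int_s^t\langle u_r,\Lcal_Fv\rangle dr$. It follows that $r\mapsto\langle u_r,P_{t-r}v\rangle$ has zero derivative on $[s,t]$. Therefore $\E[Zv(\mu_t)]=\E[Z\,P_{t-s}v(\mu_s)]$, first for $v\in D(\Lcal_F)$ and then for all $v\in L^2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:law}]
We use the forward-backward decomposition of Lyons and Zheng~\cite{LZ}. By~\eqref{eq:rules}, the continuous martingales $M^v$ and $M^w$ have covariation $2\int\mu_r(\nabla v\nabla w)\,dr$. Hence, along subdivisions $(r_j)$ of $[s,t]$ with mesh tending to zero,
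\[
\sum_j\frac{w(\mu_{r_j})+w(\mu_{r_{j+1}})}2\big(v(\mu_{r_{j+1}})-v(\mu_{r_j})\big)\longrightarrow\int_s^tw(\mu_r)\,dM_r^v+\int_s^t\dv(w\nabla v)(\mu_r)\,dr
\]
in probability. The same statement holds for the reversed process on $[T-t,T-s]$, and reversal changes the sign of the sums. Adding the two limits gives, for every $\zeta\in\Theta$,
\begin{equation}\label{eq:LZ}
2\int_s^t\dv\zeta(\mu_r)\,dr=-N-N',
\end{equation}
where $N$ and $N'$ are stochastic integrals with mean zero and variance $2\,\E\int_s^t\mu_r(\zeta(\mu_r,\cdot)^2)\,dr$.

Taking expectations in~\eqref{eq:LZ} shows that the average over $r\in[s,t]$ of the laws of $\mu_r$ is symmetrizing. By Theorem~\ref{T:sym} it equals $Q$. As $s<t$ are arbitrary and the paths are continuous, every $\mu_r$ has law $Q$. The two variances are then equal to $2(t-s)\|\zeta\|^2$, so~\eqref{eq:energy} holds and Lemma~\ref{L:energy} applies.
\end{proof}

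\section{Convergence of the particle systems}\label{S:part}

A \emph{weighted partition} is a partition $\pi$ together with masses $m_1,\ldots,m_n>0$ of sum one. Its \emph{size} is the larger of the mesh and $\max_i|m_1+\dots+m_i-t_i|$. Any partition can be given masses for which the size equals the mesh. Write
\[
\iota(y)=\sum_{i=1}^nm_i\delta_{y_i}\in\Pcal .
\]
The closure in $L^2(\Sigma_n,q_\pi)$ of the form $\sum_im_i^{-1}\int|\partial_if|^2q_\pi\,dy$, $f\in C^\infty(\overline\Sigma_n)$, is a regular, strongly local, conservative Dirichlet form. Let $X$ be the associated stationary diffusion in $\overline\Sigma_n$. Away from collisions it satisfies
\[
dX^i=\frac1{m_i}\left(\frac{\beta\ell_i-1}{X^i-X^{i-1}}-\frac{\beta\ell_{i+1}-1}{X^{i+1}-X^i}\right)dt+\sqrt{\frac2{m_i}}\,dB^i .
\]
For $t_i=i/(n+1)$ and $m_i=1/n$ this is the rescaled system of~\cite{AvR1}, up to a linear time change with factor tending to one.

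\begin{theorem}\label{T:part}
Along any sequence of weighted partitions with size tending to zero, $\iota(X)$ converges in law in $C([0,\infty);\Pcal)$ to the stationary Wasserstein diffusion.
\end{theorem}

\begin{proof}
For $v\in\Dcal$ we have $m_i^{-1}\partial_i(v\circ\iota)(y)=\nabla v(\iota(y),y_i)$. By Lemma~\ref{L:disc}(i), $v\circ\iota$ is therefore in the domain of the generator of $X$. Its image $\Lcal^\pi v$ is given by~\eqref{eq:L} with $\mu=\iota(y)$ and with $V_\varphi$ replaced by the function $V^\pi_\varphi(y)$ in~\eqref{eq:Vpi}. In particular, for $\alpha'\in\Phi$, the processes $\iota(X)(\alpha)$ have uniformly bounded drift and diffusion coefficients, and so are tight. Such $\alpha$ are dense in $C[0,1]$ and $\Pcal$ is compact, so the processes $\iota(X)$ are tight.

Let $(\mu_t)$ be a limit point. It is reversible, and its marginals are $Q$ by Lemma~\ref{L:disc}(ii). Fix $v\in\Dcal$ and $\eta>0$, and choose $G\in C(\Pcal)$ with $\int|\Lcal v-G|\,dQ<\eta$. By stationarity and Lemma~\ref{L:disc},
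\[
\E|\Lcal^\pi v(X_r)-G(\iota(X_r))|=\int|\Lcal^\pi v(Y^\pi)-G(\iota(Y^\pi))|\,dQ\longrightarrow\int|\Lcal v-G|\,dQ<\eta .
\]
Let $s<t$, and let $Z$ be a continuous functional of the path up to time $s$, with $|Z|\le1$. In the martingale identity for $X$, replace $\Lcal^\pi v$ by $G\circ\iota$, pass to the limit, and then replace $G$ by $\Lcal v$. This gives $|\E[Z(M^v_t-M^v_s)]|\le2\eta(t-s)$. Thus $(\mu_t)$ solves the martingale problem, and Theorem~\ref{T:law} identifies its law.
\end{proof}

\section{The entropic measure is the only symmetrizing measure}\label{S:sym}

The two theorems of this section both come from integrating by parts along piecewise linear vector fields with nodes at quantiles.

\begin{theorem}\label{T:sym}
The only symmetrizing probability measure is $Q$.
\end{theorem}

\begin{theorem}\label{T:down}
For every $u\in W$ and every partition $\pi$ we have $\Ecal_\pi(u_\pi)\le[u]^2$.
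\end{theorem}

We begin by enlarging the class of test functions. For $\varphi\in\Phi$, let $(h_\tau)$ be the flow of $\varphi$ on $[0,1]$, and let $\mu^\tau$ be the image of $\mu$ under $h_\tau$. Its quantile function is $h_\tau\circ g$. A bounded Borel function $w$ on $\Pcal$ is \emph{admissible} if, for each $\varphi\in\Phi$, the maps $\tau\mapsto w(\mu^\tau)$ are $C^1$ and $D_\varphi w(\mu)=\frac d{d\tau}w(\mu^\tau)|_{\tau=0}$ is bounded in $\mu$. On $\Dcal$ this agrees with the earlier definition of $D_\varphi$.

\begin{lemma}\label{L:ext}
Let $\varphi\in\Phi$, and let $\nu,\nu'$ be finite signed measures on $\Pcal$. If $\int D_\varphi w\,d\nu=\int w\,d\nu'$ for all $w\in\Dcal$, then the same holds for all admissible $w$.
\end{lemma}

\begin{proof}
If $w\in\Dcal$, then $\mu\mapsto w(\mu^\sigma)$ is again in $\Dcal$. Applying the hypothesis to these functions and integrating in $\sigma$ gives
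\[
\int\big(w(\mu^\tau)-w(\mu)\big)\,\nu(d\mu)=\int_0^\tau\!\!\int w(\mu^\sigma)\,\nu'(d\mu)\,d\sigma .
\]
Each side is the integral of $w$ against a finite signed measure. Since $\Dcal$ is dense in $C(\Pcal)$, the identity holds for all bounded Borel $w$. For admissible $w$, divide by $\tau$ and let $\tau\to0$, using dominated convergence.
\end{proof}

In particular, if $\nu$ is symmetrizing and $B$ is a Borel set invariant under all the flows, then the restriction of $\nu$ to $B$ is symmetrizing. Indeed, $w{\bf 1}_B$ is admissible for $w\in\Dcal$, with derivative ${\bf 1}_BD_\varphi w$.

A \emph{marker} is a Borel map $y:\Pcal\to[0,1]$ such that $y(\mu)\in\supp\mu$ and $y(\mu^\tau)=h_\tau(y(\mu))$ for all the flows. Each quantile $g(t)$, $0<t<1$, is a marker.

\begin{lemma}\label{L:marker}
Let $Y=(Y_1,\ldots,Y_n)$ be a vector of markers, and let $\psi(y,x)$ be smooth on $[0,1]^n\times[0,1]$ and vanish for $x\in\{0,1\}$. Set
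\[
\zeta_\psi(\mu,x)=\psi(Y,x),\qquad d_\psi(\mu)=\sum_{i=1}^n(\partial_{y_i}\psi)(Y,Y_i)+V_{\psi(Y,\cdot)}(\mu).
\]
\begin{enumerate}
\item If $\nu$ is symmetrizing, then $\int d_\psi\,d\nu=0$.
\item If $u\in W$, then $|\langle u,d_\psi\rangle|\le[u]\,\|\zeta_\psi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\psi(y,x)=f(y)\varphi(x)$ with $\varphi\in\Phi$. Then $w=f(Y)$ is admissible and $d_\psi=D_\varphi w+wV_\varphi$, so (i) follows from Lemma~\ref{L:ext}. For (ii), the Riesz theorem gives $G\in L^2(\widehat Q)$ with $\|G\|=[u]$ and
\begin{equation}\label{eq:weak}
\langle u,D_\varphi w+wV_\varphi\rangle=-\int G(\mu,x)w(\mu)\varphi(x)\,d\widehat Q,\qquad w\in\Dcal,\ \varphi\in\Phi .
\end{equation}
By Lemma~\ref{L:ext} with $\nu=uQ$, this holds for all admissible $w$. Hence $\langle u,d_\psi\rangle=-\int G\zeta_\psi\,d\widehat Q$.

Both identities are linear in $\psi$, and by~\eqref{eq:VR} they are stable under $C^2$ convergence. A general $\psi$ is a $C^2$ limit of sums of such products: approximate it by polynomials $p$, and subtract $(1-x)p(y,0)+xp(y,1)$.
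\end{proof}

We round off a kink on its right-hand side only. Fix a smooth function $r$ on $\R$ that vanishes on $(-\infty,0]$ and whose second derivative is a probability density supported in $(0,1)$. Let $r_\eps(x)=\eps r(x/\eps)$. As $\eps\downarrow0$ we have $r_\eps(x)\to x_+$ uniformly, and $r_\eps'\to{\bf 1}_{(0,\infty)}$ boundedly at every point. Put
\[
k_\eps(y,x)=r_\eps(x-y)-x\,r_\eps(1-y),\qquad A_\eps(\mu,y)=\int_0^1r_\eps''(x-y)R_\mu(x)\,dx\in[0,1].
\]
For $y\in[0,1]$, the function $k_\eps(y,\cdot)$ vanishes at $0$ and $1$. The quantity $A_\eps$ is the contribution of the kink to~\eqref{eq:VR}. The next lemma shows that it disappears in the limit.

\begin{lemma}\label{L:kink}
Let $\nu$ be symmetrizing. Then $\nu$-almost every $\mu$ has no atoms, and for every marker $y$ we have $A_\eps(\mu,y(\mu))\to0$ in $L^1(\nu)$.
\end{lemma}

\begin{proof}
Take $n=1$, $Y_1=y$ and $\psi=k_\eps$ in Lemma~\ref{L:marker}. Since $r_\eps'(0)=0$, formula~\eqref{eq:VR} gives
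\[
d_\psi=A_\eps(\mu,y)+\beta\int r_\eps'(x-y)\,\mu(dx)-\beta r_\eps(1-y)+\big(r_\eps(1-y)-(1-y)r_\eps'(1-y)\big).
\]
The last bracket tends to zero boundedly. Hence
\begin{equation}\label{eq:key}
\lim_{\eps\downarrow0}\int A_\eps(\mu,y)\,d\nu=\beta\int\big(\mu([0,y])-y\big)\,d\nu .
\end{equation}
The left side is nonnegative. By~\eqref{eq:V}, the reflection $x\mapsto1-x$ preserves the class of symmetrizing measures, and it also takes markers to markers. Thus, for all symmetrizing $\nu$ and all markers $y$,
\begin{equation}\label{eq:sandwich}
\int\mu([0,y))\,d\nu\le\int y\,d\nu\le\int\mu([0,y])\,d\nu .
\end{equation}

We claim that the second inequality is an equality. Let $B$ be the set of $\mu$ such that $\mu((y,y+\eta))=0$ for some $\eta>0$. This set is invariant, so we may treat the restrictions of $\nu$ to $B$ and $B^c$ separately. On $B$, either $y=1$ or $y$ is the left endpoint of a gap. In both cases $A_\eps(\mu,y)\to0$, and equality follows from~\eqref{eq:key}. On $B^c$ we have $F(y)<1$, and $F(y)$ is invariant under the flows. For $0<\delta<1$, we therefore obtain a marker by setting
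\[
y_\delta=g\big(F(y)+\delta(1-F(y))\big)\ \text{ on }B^c,\qquad y_\delta=y\ \text{ on }B .
\]
On $B^c$ we have $y_\delta>y$, and $y_\delta\downarrow y$ as $\delta\downarrow0$. The first inequality in~\eqref{eq:sandwich} gives
\[
\int_{B^c}y_\delta\,d\nu\ge\int_{B^c}\mu([0,y_\delta))\,d\nu\ge\int_{B^c}\mu([0,y])\,d\nu ,
\]
and the claim follows on letting $\delta\downarrow0$.

Now~\eqref{eq:key} shows that $A_\eps\to0$ in $L^1(\nu)$. By reflection, the first inequality in~\eqref{eq:sandwich} is an equality as well, so $\mu(\{y\})=0$ for $\nu$-almost every $\mu$. Every atom is located at $g(t)$ for some rational $t\in(0,1)$, so there are no atoms.
\end{proof}

Fix a partition $\pi$ and a vector field $b\in C_c^\infty(\Sigma_n;\R^n)$, and put $b_0=b_{n+1}=0$. For $y\in\Sigma_n$, let $\psi_0(y,\cdot)$ be the piecewise linear function with value $b_i(y)$ at the node $y_i$, $0\le i\le n+1$. Set $d_b=q_\pi^{-1}\sum_i\partial_i(q_\pi b_i)$. Both $\psi_0$ and $d_b$ are extended by zero to $y\notin\Sigma_n$.

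\begin{lemma}\label{L:pl}
There are functions $\psi_\eps$ as in Lemma~\ref{L:marker} such that $\psi_\eps\to\psi_0$ uniformly and, with $Y=Y^\pi$, $d_{\psi_\eps}\to d_b(Y^\pi)$ in $L^2(\nu)$ for every symmetrizing $\nu$.
\end{lemma}

\begin{proof}
Let $p_j=(b_j-b_{j-1})/(y_j-y_{j-1})$ be the slopes of $\psi_0$, and let $c_i=p_{i+1}-p_i$. These functions lie in $C_c^\infty(\Sigma_n)$. Define
\[
\psi_\eps(y,x)=\sum_{i=1}^nc_i(y)\,k_\eps(y_i,x).
\]
Then $\psi_\eps\to\psi_0$ uniformly, and $\partial_x\psi_\eps(y,x)\to p_j(y)$ boundedly for $x\in(y_{j-1},y_j]$. If $\eps$ is smaller than all spacings on the support of $b$, then $\psi_\eps(y,y_i)=b_i(y)+\eps e_i(y)$ with $e_i\in C_c^\infty(\Sigma_n)$ independent of $\eps$. Therefore
\[
(\partial_{y_i}\psi_\eps)(y,y_i)=\partial_{y_i}\big[\psi_\eps(y,y_i)\big]-(\partial_x\psi_\eps)(y,y_i)\longrightarrow\partial_ib_i-p_i
\]
boundedly. Next, by~\eqref{eq:VR},
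\[
V_{\psi_\eps(Y,\cdot)}(\mu)=\sum_ic_i(Y)A_\eps(\mu,Y_i)+\beta\int\partial_x\psi_\eps(Y,x)\,\mu(dx)-\partial_x\psi_\eps(Y,1).
\]
By Lemma~\ref{L:kink}, the first sum tends to zero in $L^1(\nu)$. By the same lemma $\mu$ has no atoms $\nu$-a.e., so that $\mu((Y_{j-1},Y_j])=\ell_j$. All terms are uniformly bounded, and we conclude that $d_{\psi_\eps}$ converges in $L^2(\nu)$ to the value at $Y$ of
\[
\sum_{i=1}^n\partial_ib_i+\sum_{j=1}^{n+1}(\beta\ell_j-1)p_j .
\]
By~\eqref{eq:q} this function is $d_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sym}]
Let $\nu$ be a symmetrizing probability measure, and let $\sigma$ be the law of $Y^\pi$ under $\nu$. Since there are no atoms, $\sigma(\Sigma_n)=1$. Lemmas~\ref{L:marker}(i) and~\ref{L:pl} give $\int d_b\,d\sigma=0$ for all $b$. As $q_\pi b$ ranges over all of $C_c^\infty(\Sigma_n;\R^n)$, the distribution $q_\pi^{-1}\sigma$ has zero gradient on the connected set $\Sigma_n$. Hence $\sigma=q_\pi\,dy$. This holds for every $\pi$, so $\nu=Q$.
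\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:down}]
Write $Y=Y^\pi$. Lemmas~\ref{L:marker}(ii) and~\ref{L:pl} give
\[
\left|\int_{\Sigma_n}u_\pi\sum_i\partial_i(q_\pi b_i)\,dy\right|^2=|\langle u,d_b(Y)\rangle|^2\le[u]^2\int\!\!\int_0^1\psi_0(Y,g(t))^2\,dt\,dQ .
\]
For $t\in(t_{j-1},t_j)$, let $\xi=(g(t)-Y_{j-1})/(Y_j-Y_{j-1})$. By~\eqref{eq:q} for the partition $\pi\cup\{t\}$, the variable $\xi$ is independent of $Y$ and has a beta distribution with mean $(t-t_{j-1})/\ell_j$. By convexity,
\[
\psi_0(Y,g(t))^2=\big((1-\xi)b_{j-1}(Y)+\xi b_j(Y)\big)^2\le(1-\xi)b_{j-1}(Y)^2+\xi b_j(Y)^2 .
\]
Integrating, we obtain
\[
\left|\int_{\Sigma_n}u_\pi\sum_i\partial_i(q_\pi b_i)\,dy\right|^2\le[u]^2\sum_{i=1}^n\frac{\ell_i+\ell_{i+1}}2\int_{\Sigma_n}b_i^2\,q_\pi\,dy
\]
for all $b\in C_c^\infty(\Sigma_n;\R^n)$. The assertion follows from the Riesz theorem.
\end{proof}

\begin{remark}
This proof uses~\eqref{eq:weak} only for $w=f(Y^\pi)$. That case also follows if~\eqref{eq:weak} is assumed for smooth functions of finitely many integrals $\int hg\,dt$ in place of $w\in\Dcal$, by approximating each $g(t_i)$ by local averages. Together with Theorem~\ref{T:up} and Lemma~\ref{L:ext}, this shows that all three kinds of cylinder functions define the same weak Sobolev space.
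\end{remark}

\section{The Muckenhoupt property and shifted grids}\label{S:muck}

It remains to pass from the simplices back to $\Pcal$.

\begin{theorem}\label{T:up}
For every $u\in L^2(Q)$ we have $\Ecal(u)\le\sup_\pi\Ecal_\pi(u_\pi)$.
\end{theorem}

The finite-dimensional ingredient is the following density result; compare~\cite{AvR2} and \cite[Section~4]{Larsson}.

\begin{lemma}\label{L:A1}
Suppose $\beta\ell_j\le1$ for all $j$. If $f\in L^2(\Sigma_n,q_\pi)$ and $\Ecal_\pi(f)<\infty$, then there are $f_k\in C_c^\infty(\R^n)$ such that $f_k\to f$ and $\nabla f_k\to\nabla f$ in $L^2(\Sigma_n,q_\pi)$.
\end{lemma}

\begin{proof}
The $n+1$ spacings $y_j-y_{j-1}$ add up to one. By a partition of unity on $\overline\Sigma_n$, we may assume that one of them is bounded away from zero on the support of $f$. Use the other $n$ spacings as coordinates $x$, and extend $f$ by zero to the orthant $(0,\infty)^n$. Near the support of $f$, the density $q_\pi$ is comparable to $\omega(x)=\prod_j|x_j|^{a_j}$, with $a_j\in(-1,0]$. Since $\omega$ is bounded below there, $f$ belongs to the unweighted space $W^{1,2}$ of the orthant. Even reflection thus extends it to an element of $W^{1,2}(\R^n)$ with compact support and with $f,\nabla f\in L^2(\omega)$.

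Each factor $|x_j|^{a_j}$ is a Muckenhoupt $A_1$ weight on $\R$: its average over any interval is at most a constant times its infimum there. Averages of $\omega$ over cubes factorize, so $\omega$ is an $A_1$ weight on $\R^n$. For a standard even mollifier $\rho_\eps$ this gives $\rho_\eps*\omega\le C\omega$, and by Jensen's inequality
\[
\int|\rho_\eps*h|^2\omega\,dx\le\int|h|^2(\rho_\eps*\omega)\,dx\le C\int|h|^2\omega\,dx .
\]
Since $C_c(\R^n)$ is dense in $L^2(\omega)$, it follows that $\rho_\eps*h\to h$ in $L^2(\omega)$ for every $h\in L^2(\omega)$. Apply this to $f$ and its derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:up}]
Assume that $M=\sup_\pi\Ecal_\pi(u_\pi)$ is finite, and fix $0<\delta<1/2$. By Lemma~\ref{L:disc}(ii), a continuous function on $\Pcal$ is uniformly close to a function of $Y^\pi$ whenever the mesh is small. Since $C(\Pcal)$ is dense in $L^2(Q)$, there is an integer $N\ge\beta$ such that $\|u-u_\pi(Y^\pi)\|_{L^2(Q)}<\delta$ for all $\pi$ of mesh at most $1/N$.

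For $\theta\in J=[\delta,1-\delta]$, consider the partition with points
\[
t_i^\theta=\frac{i-1+\theta}N,\qquad i=1,\ldots,N,
\]
and write $Y^\theta$ for its vector of quantiles. Its mesh is at most $1/N$, so $2/(\ell_i+\ell_{i+1})\ge N$ for all $i$. By Lemma~\ref{L:A1} there is $p\in C_c^\infty(\R^N)$ with
\begin{equation}\label{eq:p}
\|u-p(Y^\theta)\|_{L^2(Q)}<\delta,\qquad N\int|\nabla p(Y^\theta)|^2\,dQ<M+\delta .
\end{equation}
For fixed $p$, both left sides are continuous in $\theta$, because $g$ is almost surely continuous at any given point. By compactness of $J$, we can choose $p=p_\theta$ satisfying~\eqref{eq:p} in such a way that $\theta\mapsto p_\theta$ is Borel and takes finitely many values.

Now define a functional on $L^2(0,1)$ by
\[
U(g)=\frac1{|J|}\int_Jp_\theta\big(g(t_1^\theta),\ldots,g(t_N^\theta)\big)\,d\theta .
\]
We have $\sum_i\int_0^1h(t_i^\theta)\,d\theta=N\int_0^1h\,dt$ for integrable $h$. So $U$ is well defined, and by Taylor's formula it is Fr\'echet differentiable, with gradient $U'(g)\in L^2(0,1)$ given by
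\[
U'(g)(t_i^\theta)=\frac N{|J|}\,\partial_ip_\theta\big(g(t_1^\theta),\ldots,g(t_N^\theta)\big),\qquad\theta\in J,
\]
and equal to zero at all other points. The map $U'$ is bounded and Lipschitz. Let $u_\delta(\mu)=U(g)$, where $g$ is the quantile function of $\mu$. Lemma~\ref{L:C1} and~\eqref{eq:p} yield
\[
\Ecal(u_\delta)\le\int\|U'(g)\|_{L^2(0,1)}^2\,dQ=\frac N{|J|^2}\int_J\int|\nabla p_\theta(Y^\theta)|^2\,dQ\,d\theta\le\frac{M+\delta}{1-2\delta}.
\]
By~\eqref{eq:p} and Minkowski's inequality, $\|u-u_\delta\|_{L^2(Q)}\le\delta$. Letting $\delta\downarrow0$ and using the lower semicontinuity of $\Ecal$, we get $\Ecal(u)\le M$.
\end{proof}

\appendix

\section{Proof of the integration by parts formula}\label{A:ibp}

We use the weighted partitions and the map $\iota$ of Section~\ref{S:part}. For $\varphi\in\Phi$ and $y\in\Sigma_n$, put
\begin{equation}\label{eq:Vpi}
V^\pi_\varphi(y)=\sum_{i=1}^n\varphi'(y_i)+\sum_{j=1}^{n+1}(\beta\ell_j-1)\frac{\varphi(y_j)-\varphi(y_{j-1})}{y_j-y_{j-1}} .
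\end{equation}

\begin{lemma}\label{L:disc}
\begin{enumerate}
\item For $f\in C^\infty(\overline\Sigma_n)$ we have $\int_{\Sigma_n}\big(\sum_i\varphi(y_i)\partial_if+fV^\pi_\varphi\big)q_\pi\,dy=0$.
\item For every $\mu\in\Pcal$, the distribution functions of $\iota(Y^\pi)$ and $\mu$ differ by at most twice the size of the weighted partition.
\item We have $|V^\pi_\varphi|\le(\beta+2)\|\varphi\|_{C^2}$, and $V^\pi_\varphi(Y^\pi)\to V_\varphi$ $Q$-almost surely as the mesh tends to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The integrand is $\sum_i\partial_i(f\varphi(y_i)q_\pi)$, so the claim holds if $f$ has compact support in $\Sigma_n$. In general, multiply $f$ by $\chi_\eps=\prod_j\chi((y_j-y_{j-1})/\eps)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$. Since $|\varphi(y_j)-\varphi(y_{j-1})|\le\|\varphi'\|_\infty(y_j-y_{j-1})$, the extra term $\sum_i\varphi(y_i)\partial_i\chi_\eps$ is bounded uniformly in $\eps$. It tends to zero pointwise, and dominated convergence applies.

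(ii): Given $x$, let $i$ be the number of coordinates of $Y^\pi$ that are at most $x$. Then $t_i\le F(x)\le t_{i+1}$, while $\iota(Y^\pi)([0,x])=m_1+\dots+m_i$.

(iii): The gaps of $\iota(y)$ are the intervals $(y_{j-1},y_j)$. As in~\eqref{eq:VR}, we get
\[
V^\pi_\varphi(y)=\int_0^1\varphi''R_{\iota(y)}\,dx+\beta\sum_{j=1}^{n+1}\ell_j\frac{\varphi(y_j)-\varphi(y_{j-1})}{y_j-y_{j-1}}-\varphi'(1),
\]
which gives the bound. At $y=Y^\pi$, the sum differs from $\mu(\varphi')=\int_0^1\varphi'(g(t))\,dt$ by at most $\|\varphi''\|_\infty$ times the mesh. The points $Y^\pi_i$ lie in $\supp\mu$ and become dense in it. Hence $R_{\iota(Y^\pi)}\to R_\mu$ on the gaps of $\mu$, which $Q$-almost surely have full Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ibp}]
Let $w\in\Dcal$ and take $f=w\circ\iota$ in Lemma~\ref{L:disc}(i). Then $\sum_i\varphi(y_i)\partial_if=(D_\varphi w)\circ\iota$. Both $w$ and $D_\varphi w$ are continuous on $\Pcal$. Letting the size tend to zero and using (ii) and (iii), we get $\int(D_\varphi w+wV_\varphi)\,dQ=0$. Thus $Q$ is symmetrizing. Applying this to the field $v\zeta$ gives~\eqref{eq:ibp}.
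\end{proof}

\section{Smooth functionals of the quantile function}\label{A:C1}

The following fact is essentially contained in~\cite{vRS}. We prove it for the core $\Dcal$ used here.

\begin{lemma}\label{L:C1}
Let $U:L^2(0,1)\to\R$ be continuously Fr\'echet differentiable with bounded gradient $U'$. Then $u(\mu)=U(g)$ belongs to $H$, and $\Ecal(u)\le\int\|U'(g)\|^2_{L^2(0,1)}\,dQ$.
\end{lemma}

\begin{proof}
Let $h\in C^\infty[0,1]$ and $\eta(s)=\int_s^1h\,dt$. By Fubini's theorem, $\int_0^1hg\,dt=\int_0^1\eta(F(x))\,dx$. For $j=1,\ldots,K$, choose a smooth function $\alpha_j$ decreasing from one to zero, with $\alpha_j'$ supported in $((j-1)/K,j/K)$ and $|\alpha_j'|\le2K$. The function $w_K=K^{-1}\sum_j\eta(\mu(\alpha_j))$ belongs to $\Dcal$ and satisfies
\[
\Big|w_K-\int_0^1hg\,dt\Big|\le\frac{2\|h\|_\infty}K,\qquad|\nabla w_K|\le2\|h\|_\infty .
\]

Suppose first that $U$ is a smooth function of finitely many such integrals. Then $u$ is a uniform limit of elements of $\Dcal$ with uniformly bounded gradients, so $u\in H$. Moreover, $u$ is admissible, with $D_\varphi u=\int_0^1U'(g)\,\varphi(g)\,dt$. Theorem~\ref{T:ibp} and Lemma~\ref{L:ext}, applied to the products $uw$ with $w\in\Dcal$, give
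\[
-\langle u,\dv\zeta\rangle=\int\!\!\int_0^1U'(g)(t)\,\zeta(\mu,g(t))\,dt\,dQ,\qquad\zeta\in\Theta .
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:HW}, the asserted bound holds. By approximation it also holds for $C^1$ functions of finitely many integrals.

For general $U$, let $\Pi_k$ be the projection onto the first $k$ elements of the trigonometric basis of $L^2(0,1)$. Then $U(\Pi_kg)\to U(g)$ and $\Pi_kU'(\Pi_kg)\to U'(g)$, boundedly on $\Pcal$. The lower semicontinuity of $\Ecal$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvR1} S.~Andres and M.-K.~von Renesse, \emph{Particle approximation of the Wasserstein diffusion}, J. Funct. Anal. \textbf{258} (2010), 3879--3905.

\bibitem{AvR2} S.~Andres and M.-K.~von Renesse, \emph{Uniqueness and regularity for a system of interacting Bessel processes via the Muckenhoupt condition}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1413--1426.

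\bibitem{Dello} L.~Dello Schiavo, \emph{The Dirichlet--Ferguson diffusion on the space of probability measures over a closed Riemannian manifold}, Ann. Probab. \textbf{50} (2022), 591--648.

\bibitem{DS} M.~D\"oring and W.~Stannat, \emph{The logarithmic Sobolev inequality for the Wasserstein diffusion}, Probab. Theory Related Fields \textbf{145} (2009), 189--209.

\bibitem{Eberle} A.~Eberle, \emph{Uniqueness and non-uniqueness of semigroups generated by singular diffusion operators}, Lecture Notes in Mathematics, vol. 1718, Springer, 1999.

\bibitem{FSS} M.~Fornasier, G.~Savar\'e and G.~E.~Sodini, \emph{Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces}, J. Funct. Anal. \textbf{285} (2023), 110153.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second ed., de Gruyter, 2011.

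\bibitem{GP} M.~Gubinelli and N.~Perkowski, \emph{The infinitesimal generator of the stochastic Burgers equation}, Probab. Theory Related Fields \textbf{178} (2020), 1067--1124.

\bibitem{KLvR} V.~Konarovskyi, T.~Lehmann and M.-K.~von Renesse, \emph{Dean--Kawasaki dynamics: ill-posedness vs.\ triviality}, Electron. Commun. Probab. \textbf{24} (2019), no.~8.

\bibitem{Larsson} M.~Larsson, \emph{Matrix-valued Bessel processes}, Electron. J. Probab. \textbf{20} (2015), no.~60.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque \textbf{157--158} (1988), 249--271.

\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm, \emph{Entropic measure and Wasserstein diffusion}, Ann. Probab. \textbf{37} (2009), 1114--1191.

\bibitem{RZ} M.~R\"ockner and T.-S.~Zhang, \emph{Uniqueness of generalized Schr\"odinger operators and applications}, J. Funct. Anal. \textbf{105} (1992), 187--231.

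\bibitem{Sturm} K.-T.~Sturm, \emph{A monotone approximation to the Wasserstein diffusion}, in: Singular phenomena and scaling in mathematical models, Springer, 2014, 25--48.

\end{thebibliography}

\end{document}
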